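\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\imp}[2]{\smallskip(#1)$\Longrightarrow$(#2):}

\begin{document}

\begin{center}
{\large LINEAR EQUATIONS OVER CONES\\ AND THE REMAINDER THEOREM}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
Abstract. Suppose that a real matrix $A$ maps a proper cone $K$ into itself, that $0\ne b\in K$, and that $\lambda>0$. Tam and Schneider gave five conditions, each equivalent to the solvability of $(\lambda I-A)x=b$ in $K$, and described all solutions. We give a short proof of their theorem that assumes no Perron--Frobenius theory. The one hard implication is deduced from the easy ones by dividing the minimal polynomial of $b$ by a linear factor. The same division yields short proofs of their results on $(A-\lambda I)x=b$ for $\lambda$ equal to the local spectral radius of $A$ at $b$, and for $\lambda$ just below the spectral radius of $A$.

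\section{Introduction}

Throughout, $K$ is a proper cone in $\R^n$, that is, a closed pointed convex cone with nonempty interior, and $A$ is a real matrix with $AK\subseteq K$. For a nonzero $b\in K$ and a number $\lambda>0$ we consider
\begin{equation}\label{first}
(\lambda I-A)x=b,\qquad x\in K,
\end{equation}
and its companion
\begin{equation}\label{second}
(A-\lambda I)x=b,\qquad x\in K.
\end{equation}

For the nonnegative orthant, equation \eqref{first} was studied by Carlson [Car], Friedland and Schneider [F--S], Victory [Vic], and Hershkowitz and Schneider [H--S]. A later treatment, which also covers max algebra, is in [B--S--S]. Nelson [Nel] and F\"orster and Nagy [F--N] considered ordered Banach spaces. For an arbitrary proper cone, the solvability criteria and the solution set are given by the main theorem of Tam and Schneider [T--S 1, Theorem 3.1], restated here as Theorem 3.1.

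Most of that theorem concerns the Neumann series and is easy. The difficulty is to show that solvability can be tested using only the eigenvalues that have an eigenvector in $K$. In [T--S 1] this step is referred to [T--W, Theorem 2.4], and a second argument uses the local Perron--Schaefer condition of [T--S 2, Theorem 4.7]. One could quote the Perron--Frobenius theorem for cones instead. That only moves the difficulty, since the step in question contains that theorem (Remark 3.3).

We show that the easy part of Theorem 3.1 already implies the hard part. Let $p$ be the minimal polynomial of $b$, and let $\rho$ be the largest modulus of its roots. The remainder theorem gives a nowhere vanishing vector polynomial $v$ with
\[
(tI-A)v(t)=p(t)b .
\]
The easy part puts $v(\rho)$ in $K$ and excludes $p(\rho)>0$. So $v(\rho)$ is the eigenvector that is needed. Section 3 gives the whole proof, and Remark 3.4 describes the origins of its ideas. In Section 4 we apply the same eigenvector to equation \eqref{second}.

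\section{Preliminaries}

We write $x\le y$, or $y\ge x$, when $y-x\in K$, and $\pi(K)$ for the set of real matrices that map $K$ into $K$. Nullspace, range and spectral radius are denoted by $\Nul$, $\Ran$ and $\rho(\cdot)$. An eigenvalue of $A$ is \emph{distinguished} (for $K$) if it has an eigenvector in $K$. We put $\langle z,x\rangle=z^Tx$, also for complex vectors, and
\[
K^*=\{z\in\R^n:\langle z,x\rangle\ge0\text{ for all }x\in K\}.
\]

For $0\ne b\in\R^n$ let $W_b=\operatorname{span}\{b,Ab,A^2b,\dots\}$. The \emph{minimal polynomial} $p_b$ of $b$ is the monic real polynomial of least degree with $p_b(A)b=0$. It is also the minimal polynomial of $A|_{W_b}$, so its complex roots are the eigenvalues of $A|_{W_b}$. Their largest modulus is the \emph{local spectral radius} $\rho_b(A)$.

We use three textbook facts; see [B--P, Chapter 1] and [H--J].
\begin{itemize}
\item[(P1)] $K^*$ is a proper cone. In particular it contains a basis of $\R^n$.
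\item[(P2)] A linear operator $T$ on a finite-dimensional space satisfies $T^m\to0$ if and only if $\rho(T)<1$. In that case $(I-T)^{-1}=\sum_{j\ge0}T^j$.
\item[(P3)] For any $n\times n$ matrix $M$, real or complex, the underlying space is $\Nul(M^n)\oplus\Ran(M^n)$.
\end{itemize}

The following standard lemma does not involve the cone.

\begin{lemma}
Let $0\ne b\in\R^n$ and $\mu\in\C$. Then $p_b(\mu)\ne0$ if and only if $\langle z,b\rangle=0$ for all $z\in\C^n$ with $(A^T-\mu I)^nz=0$.
\end{lemma}

\begin{proof}
Put $M=A-\mu I$, and let $W$ be the complex span of $W_b$. The orthogonality condition says that $b\in\Ran(M^n)$. If $p_b(\mu)\ne0$, then $M$ is bijective on $W$, so $b\in M^nW$. Conversely, if $b\in\Ran(M^n)$, then $W\subseteq\Ran(M^n)$. By (P3), $M$ is then injective on $W$, so $p_b(\mu)\neq0$.
\end{proof}

\section{The equation $(\lambda I-A)x=b$, $x\in K$}

\begin{theorem}[Tam and Schneider]
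For $A\in\pi(K)$, $0\ne b\in K$ and $\lambda>0$, these six statements are equivalent.
\begin{itemize}
\item[\rm(a)] Equation \eqref{first} has a solution.
\item[\rm(b)] $\rho_b(A)<\lambda$.
\item[\rm(c)] The series $\sum_{j\ge0}\lambda^{-j}A^jb$ converges.
\item[\rm(d)] $\lambda^{-m}A^mb\to0$ as $m\to\infty$.
\item[\rm(e)] $b$ is orthogonal to all generalized eigenvectors of $A^T$ whose eigenvalue $\mu$ satisfies $|\mu|\ge\lambda$.
\item[\rm(f)] $b$ is orthogonal to all generalized eigenvectors of $A^T$ whose eigenvalue $\mu$ is a distinguished eigenvalue of $A$ for $K$ with $\mu\ge\lambda$.
\end{itemize}
If they hold, the set of solutions of \eqref{first} is
\[
x^0+\bigl(\Nul(\lambda I-A)\cap K\bigr),\qquad\text{where}\quad x^0=\sum_{j\ge0}\lambda^{-j-1}A^jb .
\]
Thus $x^0$ is the only solution unless $\lambda$ is distinguished, in which case the others are obtained by adding to $x^0$ the eigenvectors for $\lambda$ that lie in $K$.
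\end{theorem}

\begin{proof}
Write $B=A|_{W_b}$, $p=p_b$ and $\rho=\rho_b(A)$.

\imp{a}{c} If $x$ is a solution, iteration of $x=\lambda^{-1}b+\lambda^{-1}Ax$ gives
\begin{equation}\label{iterate}
x-\sum_{j=0}^{m-1}\lambda^{-j-1}A^jb=\lambda^{-m}A^mx\in K .
\end{equation}
So for $z\in K^*$ the series $\sum_j\lambda^{-j-1}\langle z,A^jb\rangle$ has nonnegative terms and partial sums at most $\langle z,x\rangle$. It therefore converges, and (c) follows by (P1).

\imp{c}{d} The terms of a convergent series tend to zero.

\imp{d}{b} The powers of $\lambda^{-1}B$ tend to zero on each $A^ib$, hence on $W_b$. Apply (P2).

\imp{b}{a} By (P2), and because $K$ is closed,
\begin{equation}\label{neumann}
(\lambda I-B)^{-1}b=x^0\in K .
\end{equation}

Thus (a)--(d) are equivalent for every $\lambda>0$. Lemma 2.1 shows that (e) is a restatement of (b), and (e) trivially implies (f). One implication remains.

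\imp{f}{b} We may assume that $\rho>0$. For real $t$, divide $p(s)$ by $s-t$:
\[
p(s)=(s-t)q_t(s)+p(t).
\]
The vector $v(t)=q_t(A)b\in W_b$ is a polynomial function of $t$. It is never zero, since $q_t$ is monic of smaller degree than $p$. From $p(A)b=0$ we get
\begin{equation}\label{key}
(tI-A)v(t)=p(t)b .
\end{equation}
For $t>\rho$ we have $p(t)>0$, and so $v(t)=p(t)(tI-B)^{-1}b\in K$ by \eqref{neumann}. By continuity, $p(\rho)\ge0$ and $v(\rho)\in K$. If $p(\rho)>0$, then $v(\rho)/p(\rho)$ solves \eqref{first} with $\rho$ in place of $\lambda$, and (a)$\Longrightarrow$(b) gives $\rho<\rho$. Hence
\begin{equation}\label{eigen}
p(\rho)=0,\qquad Av(\rho)=\rho\,v(\rho),\qquad 0\ne v(\rho)\in K .
\end{equation}
So $\rho$ is a distinguished eigenvalue and a root of $p$. By Lemma 2.1, condition (f) says that no distinguished eigenvalue $\mu\ge\lambda$ is a root of $p$. Therefore $\rho<\lambda$.

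\smallskip
\emph{The solution set.} By \eqref{neumann}, $x^0$ is a solution, and so is $x^0+u$ for each $u\in\Nul(\lambda I-A)\cap K$. If $x$ is any solution, then $x-x^0\in\Nul(\lambda I-A)$, and letting $m\to\infty$ in \eqref{iterate} gives $x-x^0\in K$.
\end{proof}

The proof has also produced a formula for an eigenvector in $K$.

\begin{coro}
Let $A\in\pi(K)$, $0\ne b\in K$ and $\rho=\rho_b(A)$. Then $p_b(s)=(s-\rho)q(s)$ for a real polynomial $q$, and $q(A)b$ is an eigenvector of $A$ for $\rho$ that lies in $K\cap W_b$.
\end{coro}

\begin{proof}
For $\rho>0$ this is \eqref{eigen}, whose derivation did not use (f). For $\rho=0$ we have $p_b(s)=s^d$ for some $d\ge1$, and $q(A)b=A^{d-1}b$ is nonzero, lies in $K$, and is annihilated by $A$.
\end{proof}

\begin{remark}
Since $K$ contains a basis, some $b\in K$ has $\rho_b(A)=\rho(A)$. If $\rho(A)>0$, take this $b$ and $\lambda=\rho(A)$. Then (b) fails, so (f) fails, and $\rho(A)$ must be distinguished. Thus (f)$\Longrightarrow$(b) contains the Perron--Frobenius theorem for cones, and a self-contained proof of Theorem 3.1 has to establish that theorem along the way. Here the cost is the passage from \eqref{key} to \eqref{eigen}.
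\end{remark}

\begin{remark}
The cycle through (a)--(d) and the use of \eqref{iterate} are classical and follow [T--S 1]; see also [F--N] and [B--S--S]. We have only replaced the monotone norm and the subsequence argument of [T--S 1] by a test against $K^*$.

The idea of deriving a Perron root from a solvability criterion appears in Nikaido's treatment of nonnegative matrices [Nik, Chapter II], where the eigenvector is a limit point of normalized solutions. The vector $q(A)b$ comes from Krylov's method for computing eigenvectors [Gan, Chapter VII]. Identity \eqref{key} is the one-vector analogue of the identity for the reduced adjoint matrix, whose nonnegativity is treated in [Gan, Chapter XIII]. A limiting argument for the adjugate also occurs in the proof of [T--S 1, Theorem 4.15]. The conclusion of Corollary 3.2 is known in another form [T--S 2, Corollary 4.8].

What we add is the combination of these ideas at the single vector $b$, which makes Theorem 3.1 independent of the spectral theory of positive operators. No fixed point theorem, Pringsheim theorem or analysis of peripheral Jordan blocks is used, and the eigenvector is obtained without a compactness argument.
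\end{remark}

\section{The equation $(A-\lambda I)x=b$, $x\in K$}

For $\lambda>\rho_b(A)$, equation \eqref{second} is settled in [T--S 1, Theorem 4.1] by a short computation with $x^0$, which we do not repeat. The results there for $\lambda=\rho_b(A)$ and for $\lambda$ just below $\rho(A)$ depend on earlier work on Collatz--Wielandt sets and distinguished eigenvalues. We obtain both from one statement.

Let $E_{\ge\lambda}$ be the sum of the subspaces $\Nul((A-\mu I)^n)$ of $\R^n$ over all real $\mu\ge\lambda$, and define $E_{>\lambda}$ in the same way. The face of $K$ generated by a convex cone $S\subseteq K$ is
\[
\Phi(S)=\{x\in K: x\le y\text{ for some }y\in S\}.
\]
If $0\ne x\in K$, then $K\cap W_x$ spans $W_x$, and so it is an $A$-invariant proper cone in $W_x$. This allows us to replace $\R^n$ by $W_x$.

\begin{theorem}
Let $A\in\pi(K)$ and $\lambda\in\R$.
\begin{itemize}
\item[\rm(i)] If $0\ne x\in K$ and $Ax\ge\lambda x$, then $x\le y$ for some $y\in W_x\cap E_{\ge\lambda}$.
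\item[\rm(ii)] If $0\ne y\in K\cap E_{>\lambda}$, then $y\le(A-\lambda I)x$ for some $x\in K$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may assume that $W_x=\R^n$. Write $E=E_{\ge\lambda}$. If $E$ meets $\inter K$, a large multiple of a common point serves as $y$.

Suppose that it does not. Separating the subspace $E$ from the open convex set $\inter K$ gives a nonzero $z\in K^*\cap E^\perp$. Apply Corollary 3.2 to $A^T\in\pi(K^*)$ and $z$. Since $E^\perp$ is $A^T$-invariant, we obtain a nonzero $w\in K^*\cap E^\perp$ with $A^Tw=\mu w$ and $\mu$ real. The numbers $\langle w,A^jx\rangle=\mu^j\langle w,x\rangle$, $j\ge0$, are not all zero, so $\langle w,x\rangle>0$. Now
\[
(\mu-\lambda)\langle w,x\rangle=\langle w,Ax-\lambda x\rangle\ge0
\]
gives $\mu\ge\lambda$. Hence $w$ is orthogonal to $\Nul((A-\mu I)^n)\subseteq E$. As $A^Tw=\mu w$, it is also orthogonal to $\Ran((A-\mu I)^n)$. By (P3), $w=0$, a contradiction.

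(ii) If $\lambda<0$, take $x=y/|\lambda|$. If $\lambda\ge0$, we may assume that $W_y=\R^n$, so that all eigenvalues of $A$ are real and exceed $\lambda$. Fix $e\in\inter K$. By (P2), $e-(\lambda A^{-1})^me\in\inter K$ for some $m\ge1$. The invertible matrix $A^m\in\pi(K)$ maps $\inter K$ into itself, so
\[
(A-\lambda I)\bigl(A^{m-1}e+\lambda A^{m-2}e+\dots+\lambda^{m-1}e\bigr)=A^me-\lambda^me\in\inter K .
\]
Take for $x$ a large multiple of the vector in parentheses.
\end{proof}

Part (i) gives [T--S 1, Theorem 4.5].

\begin{coro}
Let $A\in\pi(K)$, $0\ne b\in K$ and $\rho=\rho_b(A)$. Every $x\in K$ with $(A-\rho I)x=b$ belongs to $\Phi(\Nul((A-\rho I)^n)\cap K)$.
\end{coro}

\begin{proof}
We have $p_b(A)(A-\rho I)x=0$, so all eigenvalues of $A|_{W_x}$ have modulus at most $\rho$. Hence $W_x\cap E_{\ge\rho}\subseteq\Nul((A-\rho I)^n)$. Apply Theorem 4.1(i) with $\lambda=\rho$.
\end{proof}

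The two parts together give a statement for every real $\lambda$. Its last sentence is [T--S 1, Theorem 4.19].

\begin{coro}
For $A\in\pi(K)$ and $\lambda\in\R$,
\[
\Phi(K\cap E_{>\lambda})\subseteq\Phi\bigl((A-\lambda I)K\cap K\bigr)\subseteq\Phi(K\cap E_{\ge\lambda}).
\]
The three faces coincide if $\lambda$ is not an eigenvalue of $A$. If $\lambda<\rho(A)$ and $A$ has no eigenvalue in the interval $[\lambda,\rho(A))$, they all equal $\Phi(\Nul((A-\rho(A)I)^n)\cap K)$.
\end{coro}

\begin{proof}
The first inclusion is Theorem 4.1(ii). For the second, let $0\ne b=(A-\lambda I)x\in K$ with $x\in K$, and take $y$ as in Theorem 4.1(i). Then
\[
b\le(A+|\lambda|I)x\le(A+|\lambda|I)y\in K\cap E_{\ge\lambda}.
\]
If $\lambda$ is not an eigenvalue, then $E_{>\lambda}=E_{\ge\lambda}$. Under the last hypothesis both spaces equal $\Nul((A-\rho(A)I)^n)$.
\end{proof}

\section*{References}
\begin{itemize}
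\item[{[B--P]}] A. Berman and R.J. Plemmons, \emph{Nonnegative Matrices in the Mathematical Sciences}, SIAM, Philadelphia, 1994.

\item[{[B--S--S]}] P. Butkovi\v{c}, H. Schneider and S. Sergeev, $Z$-matrix equations in max algebra, nonnegative linear algebra and other semirings, arXiv:1110.4564.

\item[{[Car]}] D.H. Carlson, A note on $M$-matrix equations, \emph{SIAM J. Appl. Math.} \textbf{11} (1963), 1027--1033.

\item[{[F--N]}] K.-H. F\"orster and B. Nagy, On the local spectral theory of positive operators, \emph{Oper. Theory Adv. Appl.} \textbf{28} (1988), 71--81.

\item[{[F--S]}] S. Friedland and H. Schneider, The growth of powers of a nonnegative matrix, \emph{SIAM J. Algebraic Discrete Methods} \textbf{1} (1980), 185--200.

\item[{[Gan]}] F.R. Gantmacher, \emph{The Theory of Matrices}, Vols. 1 and 2, Chelsea, New York, 1959.

\item[{[H--J]}] R.A. Horn and C.R. Johnson, \emph{Matrix Analysis}, Cambridge University Press, Cambridge, 1985.

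\item[{[H--S]}] D. Hershkowitz and H. Schneider, Solutions of $Z$-matrix equations, \emph{Linear Algebra Appl.} \textbf{106} (1988), 25--38.

\item[{[Nel]}] P. Nelson, Jr., Positive solutions of positive linear equations, \emph{Proc. Amer. Math. Soc.} \textbf{31} (1972), 453--457.

\item[{[Nik]}] H. Nikaido, \emph{Convex Structures and Economic Theory}, Academic Press, New York, 1968.

\item[{[T--S 1]}] B.S. Tam and H. Schneider, Linear equations over cones and Collatz--Wielandt numbers, \emph{Linear Algebra Appl.} \textbf{363} (2003), 295--332. Numbering follows arXiv:math/0109074.

\item[{[T--S 2]}] B.S. Tam and H. Schneider, On the invariant faces associated with a cone-preserving map, \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 209--245.

\item[{[T--W]}] B.S. Tam and S.F. Wu, On the Collatz--Wielandt sets associated with a cone-preserving map, \emph{Linear Algebra Appl.} \textbf{125} (1989), 77--95.

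\item[{[Vic]}] H.D. Victory, Jr., On nonnegative solutions to matrix equations, \emph{SIAM J. Algebraic Discrete Methods} \textbf{6} (1985), 406--412.
\end{itemize}

\end{document}
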